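# The universal Teichmüller space is not isometrically universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all hyperbolic Riemann surfaces outside two topological types, which Teichmüller spaces embed holomorphically and isometrically in the universal Teichmüller space. In particular, no $\mathcal T_{g,n}$ of dimension at least two does. This extends the non-isometry statement in McMullen's solution of Kra's theta conjecture from the canonical inclusion to all holomorphic maps. We also exclude embeddings of these $\mathcal T_{g,n}$ in the Teichmüller space of any bordered surface with finitely generated fundamental group. In the other direction, we construct one Teichmüller space that contains all the others isometrically. The key step is a packing inequality for the Carathéodory distance along complex geodesics of the universal Teichmüller space.

## 1. Introduction

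### 1.1. Teichmüller spaces inside the universal one

Let $X$ be a hyperbolic Riemann surface and $\mathcal T(X)$ its Teichmüller space, with homotopies taken relative to the ideal boundary. The Teichmüller metric $d$ is the Kobayashi metric of $\mathcal T(X)$, so holomorphic maps between Teichmüller spaces do not increase distances.

Lifting to the universal cover $\mathbb D$ gives a holomorphic embedding $\iota:\mathcal T(X)\to\mathcal T(\mathbb D)$. This is why $\mathcal T(\mathbb D)$ is called universal. In proving Kra's theta conjecture, McMullen [Mc] showed that $\iota$ is isometric when $\pi_1(X)$ is amenable and is a contraction otherwise.

McMullen's theorem concerns one map. It leaves open whether some other holomorphic embedding of $\mathcal T(X)$ in $\mathcal T(\mathbb D)$ is isometric. One still finds the assertion that all Teichmüller spaces have isometric copies there; see for instance [Kru].

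### 1.2. Isometric embeddings into $\mathcal T(\mathbb D)$

A surface has *type* $(g,n,b)$ if it has genus $g$, $n$ punctures and $b$ border curves. An *isometric embedding* is a distance-preserving map.

**Theorem 1.1 (Main Result).** *Let $X$ be a hyperbolic Riemann surface, not of type $(0,1,2)$ or $(0,0,3)$. There is a holomorphic isometric embedding $\mathcal T(X)\to\mathcal T(\mathbb D)$ if and only if one of the following holds:*

1. *$\dim\mathcal T(X)\le1$.*
2. *$X$ is an annulus, or a disk with at most two punctures.*

The failure is uniform in both the surface and the map.

**Theorem 1.2.** *There is an absolute constant $\kappa<1$ with the following property. If $X$ is as in Theorem 1.1 and satisfies neither (1) nor (2), then there are distinct $\sigma,\tau\in\mathcal T(X)$ such that*
$$d(F(\sigma),F(\tau))\le\kappa\, d(\sigma,\tau)$$
*for every holomorphic map $F:\mathcal T(X)\to\mathcal T(\mathbb D)$.*

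*Remark 1:* Holomorphicity is essential. By Earle and Li [EL], $\mathcal T(\mathbb D)$ contains an isometric infinite polydisk, and hence an isometric copy of every separable metric space.

*Remark 2:* Our method does not decide the two excluded types. We expect the following.

**Conjecture 1.3.** *If $X$ has type $(0,1,2)$ or $(0,0,3)$, there is no holomorphic isometric embedding $\mathcal T(X)\to\mathcal T(\mathbb D)$.*

### 1.3. Other targets

The disk can be replaced by any bordered surface of finite topological type.

**Theorem 1.4.** *Suppose $\dim\mathcal T_{g,n}\ge2$. Let $Y$ have finitely generated fundamental group and nonempty border. Then there is no holomorphic isometric embedding $\mathcal T_{g,n}\to\mathcal T(Y)$.*

For $2g+n\ge5$, Benirschke and Serván [BS, Theorem 1.1] proved that holomorphic isometric embeddings $\mathcal T_{g,n}\to\mathcal T_{g',n'}$ are *covering constructions*. This means that they come from pulling back complex structures under a branched cover. Their theorem therefore extends to all finitely generated targets.

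**Corollary 1.5.** *If $2g+n\ge5$ and $\pi_1(Y)$ is finitely generated, every holomorphic isometric embedding $\mathcal T_{g,n}\to\mathcal T(Y)$ is a covering construction.*

Without finite generation, an isometrically universal space does exist.

**Theorem 1.6.** *There is a Riemann surface $Y$ such that, for every hyperbolic Riemann surface $X$, there is a holomorphic isometric embedding $\mathcal T(X)\to\mathcal T(Y)$.*

### 1.4. Complex geodesics in $\mathcal T(\mathbb D)$

Let $c\le d$ denote the Carathéodory distance. A *complex geodesic* is a holomorphic isometric embedding of the upper half-plane $\mathbb H$. Our main tool says that a complex geodesic in $\mathcal T(\mathbb D)$ has only a bounded total amount of disagreement between $c$ and $d$.

**Theorem 1.7.** *Let $G:\mathbb H\to\mathcal T(\mathbb D)$ be a complex geodesic. Let $(a_j,b_j)$ be disjoint bounded intervals in $\mathbb R$, and let $\lambda_j,\lambda_j'$ lie on the hyperbolic geodesic joining $a_j$ to $b_j$. Then*
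$$\sum_j\Big(1-e^{\,c(G(\lambda_j),G(\lambda'_j))-d(\lambda_j,\lambda'_j)}\Big)\le2 .$$

The idea is to push the area measure of a quadratic differential on $\mathbb D$ forward to the projective line. A point is sent to the direction in which the flat geodesic from the origin arrives at it. The $j$th term above is at most twice the mass of $(a_j,b_j)$.

### 1.5. From one geodesic to all surfaces

Suppose a complex geodesic in $\mathcal T(X)$ is invariant under a Dehn twist. Any disagreement between $c$ and $d$ along it is then repeated over infinitely many disjoint intervals. By Theorem 1.7, no holomorphic map to $\mathcal T(\mathbb D)$ is isometric on it.

Markovic [M2] and Lin–Markovic [LM] supply such geodesics for the five-punctured sphere and the thrice-punctured disk. We reach the other surfaces by plumbing and by finite covers.

### 1.6. Related work

Surjective holomorphic isometries of infinite-dimensional Teichmüller spaces were classified by Earle–Gardiner [EG] for bordered surfaces of finite topological type, and by Markovic [M1] in general. The theorem of [BS] requires a finite-dimensional target. It rests on the description of linear isometric embeddings between spaces of quadratic differentials in [M1] and [GG]. Antonakoudis [A] proved that $\mathcal T_{g,n}$ does not embed holomorphically and isometrically in a bounded symmetric domain when its dimension is at least two.

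Kra [Kr] showed that $c=d$ on Teichmüller disks of differentials whose zeros all have even order. Lin and Markovic [LM] proved that $c\ne d$ on every Teichmüller space of dimension at least two, with seven possible exceptions. One of these is $\mathcal T(\mathbb D)$, and we do not need to know whether $c=d$ there. The strategy of reducing to two model surfaces in Section 3 is theirs. Theorem 1.2 also gives $c\neq d$ for another of their seven cases, type $(0,1,3)$.

Lemma 4.2 is close in spirit to the work of Hakobyan and Šarić [HS] on moduli along Teichmüller rays in $\mathcal T(\mathbb D)$.

### 1.7. Outline

Section 2 proves Theorem 1.7, in a form that allows nearly isometric maps, and applies it to periodic geodesics. Section 3 proves Theorems 1.1 and 1.2. Section 4 proves Theorems 1.4 and 1.6.

## 2. Complex geodesics

### 2.1. Background

Let $M(X)$ be the open unit ball of Beltrami coefficients, and let $[\mu]\in\mathcal T(X)$ be the class of $\mu$. Let $Q(X)$ be the space of integrable holomorphic quadratic differentials.

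We identify $\mathbb H$ with the unit disk by $t=(i-\lambda)/(i+\lambda)$, and normalize its metric by $d(i,\lambda)=\operatorname{artanh}|t|$. The *Teichmüller disk* of $\psi\in Q(X)$ is $\lambda\mapsto[t\bar\psi/|\psi|]$. If $x+iy$ is a natural coordinate of $\psi$, its value at $\lambda$ is the complex structure with coordinate $x+\lambda y$.

We use the following standard facts.

**(A) Lifting** [EKK]. A holomorphic map $G:\{|t|<r\}\to\mathcal T(X)$ with $G(0)=[0]$ lifts to a holomorphic map into $M(X)$ vanishing at $0$. By the Schwarz lemma, $G(t)=[t\nu(t)]$ with $\nu$ holomorphic and $\|\nu(t)\|_\infty\le1/r$.

**(B) Extremality** [RS], [GL]. For $\mu\in M(\mathbb D)$,
$$e^{2d([0],[\mu])}\le\sup_{\psi\in Q(\mathbb D),\,\|\psi\|=1}\int_{\mathbb D}\frac{\big|1+\mu\psi/|\psi|\big|^2}{1-|\mu|^2}\,|\psi| .$$
On any $X$, a coefficient $\mu$ is extremal in its class if and only if it has a *Hamilton sequence*: unit vectors $\psi_n\in Q(X)$ with $\int\mu\psi_n\to\|\mu\|_\infty$.

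**(C) Coverings.** A regular covering $X'\to X$ with cyclic deck group induces a holomorphic isometric embedding $\mathcal T(X)\to\mathcal T(X')$ [Mc]. So does a finite covering, even after we fill in punctures of $X'$ at which it ramifies. Indeed, a Hamilton sequence pulls back to one without poles at those punctures.

**(D) Leaves** [St]. A *leaf* is a maximal straight trajectory of a holomorphic quadratic differential. It is *regular* if it does not run into a zero. On a simply connected surface, arcs of leaves minimize length. Each regular leaf is then properly embedded, separates the surface, and meets a transverse straight segment at most once. On any surface, a closed leaf minimizes length in its free homotopy class.

Pointwise limits along an ultrafilter of uniformly bounded holomorphic functions are holomorphic. This has two consequences.

First, the Carathéodory distance of a Teichmüller ball of radius $R$ decreases to $c$ as $R\to\infty$.

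Second, the supremum defining $c$ is attained. By the Schwarz lemma, on a complex geodesic we therefore have either $c=d$ for all pairs of points, or $c<d$ for all pairs of distinct points. In the second case we call the geodesic *deficient*.

### 2.2. Dirichlet integrals and the Carathéodory distance

For $\mu\in M(\mathbb D)$ and real $u\in W^{1,2}(\mathbb D)$, let $D_\mu(u)$ be the Dirichlet integral of $u$ in the complex structure defined by $\mu$.

**Lemma 2.1.** *For $\mu,\nu\in M(\mathbb D)$ and real $u,v\in W^{1,2}(\mathbb D)$,*
$$\Big|\int_{\mathbb D}du\wedge dv\Big|\le e^{c([\mu],[\nu])}\,D_\mu(u)^{1/2}D_\nu(v)^{1/2}.$$

*Proof:* After a change of base point, $\mu=0$. Let $\mathcal H=H^{1/2}(S^1)/\mathbb R$, normed by the Dirichlet integral of the harmonic extension. Let $h$ be the quasisymmetric map representing $[\nu]$, and put $V_hf=f\circ h$.

The integral on the left depends only on the boundary values of $u$ and $v$. It is bounded by the product of their $\mathcal H$-norms, hence by $D_0(u)^{1/2}\|V_h\|D_\nu(v)^{1/2}$. It remains to show that $\|V_h\|\le e^{c([0],[\nu])}$.

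We use the period map of Nag and Sullivan. The operator $V_h$ is symplectic. With respect to positive and negative Fourier modes, it has the form
$$V_h=\begin{pmatrix}A&\bar B\\ B&\bar A\end{pmatrix},\qquad A^*A-B^*B=I.$$
The operator $\Pi=BA^{-1}$ has norm less than one, vanishes at $[0]$, and depends holomorphically on $[\nu]$ ([NS, Theorem 7.1], [TT, Appendix B]). Composing with linear functionals gives $\operatorname{artanh}\|\Pi\|\le c([0],[\nu])$.

The symplectic relation gives $\|A\|^2\le(1-\|\Pi\|^2)^{-1}$. Therefore
$$\|V_h\|\le\|A\|+\|B\|\le(1+\|\Pi\|)\|A\|\le e^{\operatorname{artanh}\|\Pi\|}.\qquad∎$$

### 2.3. A measure on directions

**Lemma 2.2.** *Let $\psi$ be a polynomial quadratic differential with $\int_{\mathbb D}|\psi|=1$. There are Lipschitz functions $u_a$ on $\mathbb D$, for $a\in\mathbb R$, and a probability measure $m$ on $\mathbb R\cup\{\infty\}$, such that:*

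1. *$du_a=\pm(dx+a\,dy)$ almost everywhere, in natural coordinates of $\psi$;*
2. *for $a<b$,*
$$\int_{\mathbb D}du_a\wedge du_b=(b-a)\big(1-2m((a,b))\big).$$

*Proof:* The flat metric of $\psi$ on $\mathbb C$ is complete, with finitely many cone points, all of angle greater than $2\pi$. So any two points are joined by a unique geodesic, made of finitely many straight segments.

If $p\neq0$ is not a zero of $\psi$, let $(x_p,y_p)$ be the direction in which the geodesic from $0$ arrives at $p$. Set $\xi(p)=-x_p/y_p$. This does not depend on the choice of natural coordinate. Let $m$ be the push-forward under $\xi$ of the measure $|\psi|$ on $\mathbb D$.

Consider the foliation by the lines $x+ay=\text{const}$, with transverse measure $|dx+a\,dy|$. Define $u_a(p)$ to be the measure of the set of regular leaves that separate $p$ from $0$. Then $|u_a(p)-u_a(p')|$ is at most the transverse measure of any path from $p$ to $p'$. So $u_a$ is Lipschitz on $\mathbb D$.

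Discard the finitely many leaves that contain $0$ or run into a zero, and let $p$ lie on one of the others. The geodesic from $0$ arrives at $p$ transversally to the foliation, so $\xi(p)\ne a$. Prolong it slightly beyond $p$.

Leaves are geodesics, so by uniqueness each leaf crossing this path near $p$ meets it only once. Those crossing before $p$ separate $p$ from $0$, and those crossing after $p$ do not. Hence, near $p$,
$$du_a=\operatorname{sgn}(x_p+ay_p)\,(dx+a\,dy).$$
This proves (1).

The signs for $a$ and $b$ differ exactly when $a<\xi(p)<b$. Since $(dx+a\,dy)\wedge(dx+b\,dy)=(b-a)\,dx\wedge dy$, integration gives (2). ∎

### 2.4. The packing inequality

Theorem 1.7 is the case of a constant sequence in the next statement.

**Proposition 2.3.** *Let $G_n:\{\lambda:|t|<r_n\}\to\mathcal T(\mathbb D)$ be holomorphic, with $r_n\to1$. Suppose that for some $\lambda_0\ne i$,*
$$d(G_n(i),G_n(\lambda_0))\to d(i,\lambda_0).$$
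*Let $(a_j,b_j)$, $\lambda_j$, $\lambda_j'$, for $1\le j\le N$, be as in Theorem 1.7. Then*
$$\liminf_{n\to\infty}\sum_{j=1}^N e^{\,c(G_n(\lambda_j),G_n(\lambda_j'))-d(\lambda_j,\lambda_j')}\ge N-2.$$

*Proof:* Since $\mathcal T(\mathbb D)$ is homogeneous, assume $G_n(i)=[0]$. By (A), $G_n=[t\nu_n(t)]$ with $\|\nu_n(t)\|_\infty\le1/r_n$. Let $t_0$ correspond to $\lambda_0$.

On $|w|\le|t_0|$, the function $|1+w|^2/(1-|w|^2)$ attains its maximum $e^{2d(i,\lambda_0)}$ only at $w=|t_0|$. So (B) provides unit vectors $\psi_n\in Q(\mathbb D)$ with $\int t_0\nu_n(t_0)\psi_n\to|t_0|$. Multiplying by a unimodular constant, we arrange that $\int\nu_n(t_0)\psi_n\to1$. By density, we may take the $\psi_n$ to be polynomials.

The holomorphic functions $t\mapsto\int\nu_n(t)\psi_n$ are bounded by $1/r_n$ and tend to $1$ at $t_0$. By Montel's theorem and the maximum principle, they tend to $1$ everywhere. Hence for each fixed $t$,
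$$\int_{\mathbb D}\Big|\nu_n(t)\frac{\psi_n}{|\psi_n|}-1\Big|\,|\psi_n|\to0.\tag{2.1}$$

Let $u^n_a$ and $m_n$ be given by Lemma 2.2 for $\psi_n$. In the complex structure $x+\lambda y$, the form $dx+a\,dy$ has energy density
$$E_a(\lambda)=\frac{|\lambda-a|^2}{\operatorname{Im}\lambda}$$
with respect to $dx\,dy$.

In natural coordinates of $\psi_n$, the coefficient $t\nu_n(t)$ is the function $t\nu_n(t)\psi_n/|\psi_n|$. For large $n$ its values lie in a fixed compact subset of the unit disk. So (2.1) gives
$$D_{t\nu_n(t)}(u^n_a)\to E_a(\lambda).\tag{2.2}$$

Suppose $a,\lambda,\lambda',b$ occur in this order on a hyperbolic geodesic. Then $E_a(\lambda)=e^{-2d(\lambda,\lambda')}E_a(\lambda')$ and $E_a(\lambda')E_b(\lambda')=(b-a)^2$. Apply Lemma 2.1 to $u_a^n$ and $u_b^n$. Using Lemma 2.2(2) and (2.2), and dividing by $b-a$, we get
$$1-2m_n((a,b))\le(1+o(1))\,e^{\,c(G_n(\lambda),G_n(\lambda'))-d(\lambda,\lambda')}.$$
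Sum over the $N$ intervals. They are disjoint, so their $m_n$-masses add up to at most one. ∎

### 2.5. Periodic geodesics

Call a complex geodesic $\Delta:\mathbb H\to\mathcal T(S)$ *periodic* if $g\circ\Delta=\Delta\circ A$ for some biholomorphism $g$ of $\mathcal T(S)$ and some affine map $A(\lambda)=k\lambda+s$. Here $k>0$, $s\in\mathbb R$, and $A$ is not the identity.

**Proposition 2.4.** *Let $\Delta:\mathbb H\to\mathcal T(S)$ be periodic and deficient. Put $\sigma=\Delta(i)$ and $\tau=\Delta(2i)$, and let $B_R$ be the open ball of radius $R$ about $\sigma$. There are $\kappa_0<1$ and $R>d(\sigma,\tau)$ such that every holomorphic $F:B_R\to\mathcal T(\mathbb D)$ satisfies*
$$d(F(\sigma),F(\tau))\le\kappa_0\,d(\sigma,\tau).$$

*Proof:* Otherwise there are holomorphic maps $F_n:B_n\to\mathcal T(\mathbb D)$ with $d(F_n(\sigma),F_n(\tau))>(1-1/n)\,d(\sigma,\tau)$. Together with the Schwarz lemma, this shows that $G_n=F_n\circ\Delta$ satisfies the hypothesis of Proposition 2.3.

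Choose a bounded interval $J$ whose images under the powers of $A$ are disjoint. Choose distinct points $\lambda,\lambda'$ on the geodesic over $J$, and put $\lambda_j=A^j\lambda$ and $\lambda'_j=A^j\lambda'$. The number
$$\eta=d(\lambda_j,\lambda_j')-c(\Delta(\lambda_j),\Delta(\lambda_j'))$$
is positive by deficiency. It is independent of $j$ by periodicity.

The map $F_n$ does not increase Carathéodory distances, and the Carathéodory distance of $B_n$ tends to $c$. Thus
$$\limsup_n c(G_n(\lambda_j),G_n(\lambda_j'))\le d(\lambda_j,\lambda_j')-\eta.$$
Proposition 2.3 now gives $Ne^{-\eta}\ge N-2$ for every $N$. This is impossible. ∎

## 3. The main result

### 3.1. Set-up

A differential is *Jenkins–Strebel* if finitely many cylinders of closed horizontal leaves fill the surface up to a null set.

**Lemma 3.1.** *If $c\ne d$ on $\mathcal T_{g,n}$, then $\mathcal T_{g,n}$ contains a deficient Teichmüller disk generated by a Jenkins–Strebel differential. Its stabilizer in the mapping class group contains the horizontal multitwist, acting as $\lambda\mapsto\lambda+s$, and an element acting hyperbolically.*

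*Proof:* The condition $c(\Delta(i),\Delta(2i))<d(i,2i)$ defines a nonempty open set of quadratic differentials. This set contains one with rational period coordinates. Its horizontal and vertical foliations each decompose into cylinders with commensurable moduli. The two resulting affine multitwists act as parabolics with distinct fixed points. They generate a group containing a hyperbolic element. ∎

Our two *models* come from the following results.

- Markovic [M2] proved that $c\ne d$ on $\mathcal T_{0,5}$. So Lemma 3.1 applies to the five-punctured sphere.
- Lin and Markovic [LM, Theorem 1.11 and §1.4] proved that a certain Teichmüller disk of the thrice-punctured disk is deficient. It is generated by $dz^2$ on two copies of an L-shaped polygon, glued along all edges but one.

In the second example, take the unglued edge to be horizontal. The surface then consists of two horizontal cylinders, one of which is a collar of the border. Let $s$ be the reciprocal of the modulus of the other cylinder. The shear $(x,y)\mapsto(x+sy,y)$ is a full twist on that cylinder and rotates the border. It is therefore a quasiconformal self-map, and it acts on the Teichmüller disk by $\lambda\mapsto\lambda+s$.

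In both models $S$, we thus have a periodic deficient disk $\Delta$ generated by a Jenkins–Strebel differential. Fix $\sigma,\tau,\kappa_0,R$ as in Proposition 2.4, with one $\kappa_0$ serving both models.

### 3.2. Long necks

Let $\gamma=\sum h_j\gamma_j$ be a weighted multicurve on a surface $W$. Set
$$\operatorname{Ext}_W(\gamma)=\inf\sum_j\frac{h_j^2}{\operatorname{mod}A_j},$$
where the infimum is over disjoint annuli $A_j$ with cores $\gamma_j$. A $K$-quasiconformal map changes this quantity by a factor of at most $K$.

Suppose $S$ has finitely many chosen punctures, with coordinates $\zeta_k$ defined on disjoint disks $|\zeta_k|\le\delta$. Write $S_\varepsilon=S\setminus\bigcup_k\{|\zeta_k|<\varepsilon\}$.

**Lemma 3.2.** *Let $q\in Q(S)$ be Jenkins–Strebel, with cylinders of cores $\gamma_j$, moduli $M_j$, and heights proportional to $h_j$. Suppose $S_\varepsilon$ is embedded conformally and $\pi_1$-injectively in a surface $W_\varepsilon$, with frontier the circles $|\zeta_k|=\varepsilon$. Then*
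$$\lim_{\varepsilon\to0}\operatorname{Ext}_{W_\varepsilon}(\gamma)=\operatorname{Ext}_S(\gamma)=\sum_j h_j^2/M_j.$$

*Proof:* Scale $q$ so that the heights are $h_j$, and let $\ell_j$ be the circumferences. Then $\|q\|=\sum h_j\ell_j=\sum h_j^2/M_j$. Compact subannuli of the cylinders lie in $S_\varepsilon$ for small $\varepsilon$. This gives the upper bounds.

Suppose a conformal metric $\rho$ gives length at least $\ell_j$ to every curve homotopic to $\gamma_j$. Then $\operatorname{area}(\rho)\ge\sum\ell_j^2\operatorname{mod}A_j$ for any disjoint annuli with these cores. Cauchy–Schwarz gives
$$\operatorname{Ext}(\gamma)\ge\|q\|^2/\operatorname{area}(\rho).$$
On $S$, take $\rho=|q|^{1/2}$.

On $W_\varepsilon$, take $\rho=|q|^{1/2}$ on $S_\varepsilon$ and $\rho=0$ elsewhere. Then, with $L=\max\ell_j$, add
$$\frac{L\,|d\zeta_k|}{|\zeta_k|\log(\delta/\varepsilon)}$$
on each neck $\varepsilon<|\zeta_k|<\delta$. The area tends to $\|q\|$.

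Since $\gamma_j$ is not homotopic to a puncture, a curve homotopic to it in $W_\varepsilon$ must meet $S_\delta$. If the curve leaves $S_\varepsilon$, it crosses a neck and has length at least $L$. Otherwise it is homotopic to $\gamma_j$ within $S_\varepsilon$, and has length at least $\ell_j$ by (D). ∎

### 3.3. Plumbing

Say that $X$ *contains the model* $S$ if it has a $\pi_1$-injective subsurface $\Sigma$, with analytic frontier, that is quasiconformally equivalent to $S$ with disks about the punctures removed. When $S$ is the thrice-punctured disk, we require its border to correspond to a border curve of $X$.

For the five-punctured sphere, the next lemma is a case of [LM, Theorem 1.3]. We give a proof that covers both models.

**Lemma 3.3.** *If $X$ contains the model $S$, there are holomorphic maps $H_\varepsilon:B_R\to\mathcal T(X)$ with*
$$\liminf_{\varepsilon\to0}d(H_\varepsilon(\sigma),H_\varepsilon(\tau))\ge d(\sigma,\tau).$$

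*Proof:* Realize $\beta=[\mu]\in\mathcal T(S)$ as the plane domain $S^\beta=w^\mu(S)$. Here $w^\mu$ is the normalized quasiconformal map of the sphere with coefficient $\mu$ on $S$ and $0$ elsewhere.

The punctures $p_k(\beta)$ depend holomorphically on $\beta$. Use the coordinates $\zeta_k=z-p_k(\beta)$, or $1/z$ at infinity. By compactness of quasiconformal maps, one $\delta>0$ works for all $\beta\in B_R$.

Fix analytic parametrizations of the frontier curves of $\Sigma$. For $2\varepsilon<\delta$, sew $X\setminus\Sigma$ to $S^\beta_\varepsilon$, matching these parametrizations with $\zeta_k/\varepsilon$. Call the resulting surface $H_\varepsilon(\beta)$.

The marking of $S^\beta$ marks this surface up to Dehn twists about the seams. The possible choices form a covering space of $\mathcal T(S)$ that does not depend on $\varepsilon$. Since $\mathcal T(S)$ is contractible, we can fix a section of it.

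We check that $H_\varepsilon$ is holomorphic near a point $\beta_0$. The Ahlfors–Weill section gives quasiconformal maps $w_\beta:S^{\beta_0}\to S^\beta$ with smooth coefficients. They depend holomorphically on $\beta$, and $w_{\beta_0}$ is the identity. For $\beta$ near $\beta_0$, they are $C^1$-close to the identity on the annuli $\varepsilon\le|\zeta_k|\le2\varepsilon$.

On these annuli, interpolate with a fixed cutoff function between $w_\beta$ and the map that is the identity in the coordinates $\zeta_k$. Extend by the identity over $X\setminus\Sigma$. This gives quasiconformal maps $H_\varepsilon(\beta_0)\to H_\varepsilon(\beta)$ whose coefficients depend holomorphically on $\beta$.

Finally, let $\gamma$ be the weighted multicurve of the Jenkins–Strebel differential generating $\Delta$. Passing from $\sigma$ to $\tau$ doubles the moduli of the cylinders. By Lemma 3.2,
$$d(H_\varepsilon(\sigma),H_\varepsilon(\tau))\ge\frac12\log\frac{\operatorname{Ext}_{H_\varepsilon(\sigma)}(\gamma)}{\operatorname{Ext}_{H_\varepsilon(\tau)}(\gamma)}\longrightarrow\frac12\log2=d(\sigma,\tau).\qquad∎$$

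### 3.4. Completing the proofs of Theorems 1.1 and 1.2

Fix $\kappa\in(\kappa_0,1)$. Suppose $X$ contains a model, and let $F:\mathcal T(X)\to\mathcal T(\mathbb D)$ be holomorphic. Proposition 2.4 applies to $F\circ H_\varepsilon$. By Lemma 3.3, for small $\varepsilon$ the pair $H_\varepsilon(\sigma),H_\varepsilon(\tau)$ satisfies the conclusion of Theorem 1.2. The choice of $\varepsilon$ does not depend on $F$.

If $\pi_1(X)$ is infinitely generated or $\chi(X)\le-3$, then $X$ contains a chain of three pairs of pants. This is the first model. If $X$ has type $(0,n,b)$ with $n+b=4$ and $b\ge1$, then $X$ contains the second model.

The conclusion of Theorem 1.2 passes from $\mathcal T(X)$ to any Teichmüller space in which it embeds holomorphically and isometrically. By (C), double covers give such embeddings between the following types:
$$(0,5,0)\to(1,2,0),\qquad(0,6,0)\to(2,0,0),$$
$$(0,3,1)\to(1,1,1),\qquad(0,3,1)\to(1,0,1)\to(1,0,2).$$

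The only types not yet treated are:

- $(0,3,0)$, $(0,4,0)$ and $(1,1,0)$, which satisfy (1);
- $(0,0,1)$, $(0,1,1)$, $(0,2,1)$ and $(0,0,2)$, which satisfy (2);
- the two excluded types.

This proves Theorem 1.2, and hence the "only if" part of Theorem 1.1.

Conversely, in case (1), $\mathcal T(X)$ is a point or a copy of $\mathbb H$. It embeds in any Teichmüller disk of $\mathcal T(\mathbb D)$. If $X$ is a disk, a punctured disk or an annulus, then $\iota$ is isometric by (C). For the twice-punctured disk, the double cover branched at both punctures is an annulus, and we apply (C) twice. ∎

## 4. Other targets

### 4.1. Differentials on bordered surfaces

**Lemma 4.1.** *Let $Y$ have nonempty border, and let $\psi\in Q(Y)$ be nonzero. For at least one of the horizontal and vertical foliations, the regular leaves of finite length cover a set of positive area.*

*Proof:* Suppose not. Regular leaves with exactly one end at finite distance also cover a null set. Indeed, the points at distance in $[j,j+1)$ from that end, for $j=1,2,\dots$, form disjoint sets of equal area, and the total area is finite. So almost every horizontal or vertical leaf is infinite in both directions.

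Let $U=\{|\zeta|<1,\ \operatorname{Im}\zeta>0\}$ be a border chart that extends to a larger half-disk. By (D) and finiteness of area, almost every component of a leaf in $U$ has finite length. Since the leaf continues in $Y$, both endpoints of this component lie on the open semicircle.

Take $V\in C_c^\infty(\{|\zeta|<1\})$ with $\operatorname{Im}V\ge0$. For small $s>0$, the map $\varphi_s=\zeta+sV$ embeds $U$ in itself and is the identity near the semicircle. By (D), it does not shorten any of the arcs above.

Let $\mu_s$ be the Beltrami coefficient of $\varphi_s$. Integrate over the arcs, apply Cauchy–Schwarz, and use $\varphi_s(U)\subset U$. This gives
$$\int_U|\psi|\le\int_U\frac{\big|1\pm\mu_s\psi/|\psi|\big|^2}{1-|\mu_s|^2}\,|\psi|,$$
with one sign for each foliation.

Since $\mu_s=s\bar\partial V+O(s^2)$ uniformly, we obtain $\operatorname{Re}\int_U\psi\,\bar\partial V=0$. Such functions $V$ span all complex test functions over $\mathbb R$. So $\psi$, extended by zero to the lower half-disk, is holomorphic. Thus $\psi=0$, a contradiction. ∎

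**Lemma 4.2.** *Let $Y$ and $\psi$ be as in Lemma 4.1, and let $\Delta_\psi$ be the Teichmüller disk of $\psi$. There are a sign $\pm$ and a constant $C$ such that, for all $r\geq1$,*
$$c\big(\iota\Delta_\psi(i),\,\iota\Delta_\psi(r^{\pm1}i)\big)\ge\tfrac12\log r-C .$$

*Proof:* Assume Lemma 4.1 holds for the horizontal foliation. The vertical case is the same with the opposite sign.

Lift $\psi$ to $\mathbb D$. There is a vertical segment, parametrized by $y\in[0,\delta]$, and a set $E\subset[0,\delta]$ of positive measure whose horizontal leaves are regular and have length at most some $L$. By (D), these leaves are distinct. Their union $W$ has area at most $L\delta$.

Let $u(p)$ be the measure of the set of $y\in E$ whose leaf separates $p$ from the bottom of the segment. Then $u$ is bounded and locally Lipschitz, and $du=f\,dy$ with $|f|\le\mathbf 1_W$. So $D_0(u)<\infty$. In the complex structure $x+iry$, the Dirichlet integral of $u$ is $D_0(u)/r$.

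We claim that $u$ has nonconstant boundary values. Otherwise $u_k\to u-C_0$ in $W^{1,2}(\mathbb D)$, for a constant $C_0$ and test functions $u_k$. On each leaf in $W$, $|u_k|$ is at most the integral of $|\partial_xu_k|$ along that leaf. Since $\partial_xu=0$,
$$\int_W|u_k|\,|\psi|\le L\int_W|\partial_x(u_k-u)|\,|\psi|\le L(L\delta)^{1/2}D_0(u_k-u)^{1/2}\to0 .$$
Thus $u=C_0$ almost everywhere on $W$. But $u=|E\cap[0,y]|$ on the leaf through $y$, which proves the claim.

Let $v$ be a conjugate of the harmonic function with the same boundary values as $u$. Then $\int du\wedge dv\neq0$. By Lemma 2.1,
$$0<\Big|\int dv\wedge du\Big|\le e^{\,c(\iota\Delta_\psi(i),\,\iota\Delta_\psi(ri))}D_0(v)^{1/2}\big(D_0(u)/r\big)^{1/2}.\qquad∎$$

**Lemma 4.3.** *Let $Y$ be as in Theorem 1.4, and let $\mu\in M(Y)$ be nonzero and extremal. Then either $\mu=\|\mu\|_\infty\bar\psi/|\psi|$ for some $\psi\in Q(Y)$, or the lift of $\mu$ to $\mathbb D$ is extremal.*

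*Proof:* By (C), we may assume $\pi_1(Y)$ is nonabelian. Put $\nu=\mu/\|\mu\|_\infty$ and take a Hamilton sequence $\psi_n$. Then
$$\int_Y\big(|\psi_n|-\operatorname{Re}(\nu\psi_n)\big)\to0,\tag{4.1}$$
and the integrand is nonnegative. Pass to a locally uniformly convergent subsequence. If the limit $\psi$ is nonzero, Fatou's lemma gives $\nu=\bar\psi/|\psi|$.

Suppose the limit is zero. The poles at the punctures are at most simple, so the mass near the punctures tends to zero by the maximum principle. After passing to a subsequence, a collar of one border curve carries mass bounded below.

Let $Y'=\{1<|z|<\rho\}$ be the annular cover associated with this curve, and identify the collar with $\{1<|z|<r\}$. On the collar, split the Laurent series as $\psi_n=p_n+e_n$, where $p_n$ contains the negative powers.

For each $r'\in(1,r)$, Cauchy's estimates show that $e_n\to0$ uniformly on $|z|\le r'$ and $p_n\to0$ uniformly on $|z|\ge r'$. So $p_n\in Q(Y')$ differs by $o(1)$ in $L^1(Y')$ from $\psi_n\mathbf 1_{\{|z|<r'\}}$. By (4.1), $p_n/\|p_n\|$ is a Hamilton sequence for the lift of $\mu$ to $Y'$. That lift is extremal by (B), and its lift to $\mathbb D$ is extremal by (C). ∎

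### 4.2. Proof of Theorem 1.4

By Theorem 1.2, applied to maps into a Teichmüller disk, $c\ne d$ on $\mathcal T_{g,n}$. Lemma 3.1 gives a deficient complex geodesic $\Delta$. We parametrize it so that a mapping class acts on it by $\lambda\mapsto k\lambda$, with $k>1$.

Put $\theta=c(\Delta(i),\Delta(ki))$, so that $\theta<\frac12\log k$. By the triangle inequality,
$$c(\Delta(i),\Delta(k^{\pm j}i))\le j\theta\qquad(j\ge1).\tag{4.2}$$

Suppose $F:\mathcal T_{g,n}\to\mathcal T(Y)$ is a holomorphic isometric embedding. After a change of base point, (A) gives $F\Delta(\lambda)=[t\nu(t)]$ with $\|\nu(t)\|_\infty\le1$. Let $t_0$ correspond to $2i$. Since $F\Delta$ is isometric, $t_0\nu(t_0)$ is extremal and has norm $|t_0|$.

If its lift to $\mathbb D$ is extremal, then $\iota F$ preserves the distance from $\Delta(i)$ to $\Delta(2i)$. This contradicts Proposition 2.4.

So by Lemma 4.3, $\nu(t_0)=\bar\psi/|\psi|$ for a unit vector $\psi\in Q(Y)$. The maximum principle for $t\mapsto\int\nu(t)\psi$ shows that $\nu(t)=\bar\psi/|\psi|$ for all $t$. That is, $F\Delta=\Delta_\psi$.

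Now $\iota F$ does not increase $c$. Lemma 4.2 and (4.2) give $\frac j2\log k-C\le j\theta$ for all $j$. This is false for large $j$. ∎

### 4.3. Proof of Theorem 1.6

Call a quasiconformal self-map *trivial* if it is homotopic to the identity relative to the ideal boundary.

*Step 1: Reduction to bordered surfaces.* If $X$ has finite area, replace it by an infinite cyclic cover, using (C). So assume $X=\mathbb D/\Gamma$ has infinite area.

Write $\Gamma$ as an increasing union of finitely generated groups $\Gamma_n$. Each $X_n=\mathbb D/\Gamma_n$ has nonempty border. For $\mu,\nu\in M(X)$,
$$d_X(\mu,\nu)=\sup_n d_{X_n}(\mu,\nu),\tag{4.3}$$
where subscripts indicate the Teichmüller space in which the classes are taken. Indeed, extremal maps for the $\Gamma_n$ have common boundary values, so they subconverge to a map compatible with all of $\Gamma$.

*Step 2: Reduction to punctured surfaces.* Let $Z$ be a bordered surface of finite topological type. Form $\widehat Z$ by sewing a punctured unit disk, with coordinate $\zeta$, analytically to each border curve.

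Choose increasing finite sets $E_j\subset\partial Z$, with at least four points and with dense union. Put $Z^j=\widehat Z\setminus E_j$. Extending coefficients by zero, we claim
$$d_Z(\mu,\nu)=\sup_jd_{Z^j}(\mu,\nu).\tag{4.4}$$

The inequality $\ge$ is clear. For the other, take self-maps of $\widehat Z$, homotopic to the identity relative to $E_j$, that realize $d_{Z^j}(\mu,\nu)$. Their lifts to the universal cover of $\widehat Z$ commute with the deck group and fix the preimage of $E_j$.

A subsequential limit fixes the preimage of $\partial Z$ pointwise. It therefore preserves the universal cover of $Z$. It also fixes the ideal boundary of that cover, in which the lifted border is dense. So it induces a trivial self-map of $Z$ with the required dilatation.

*Step 3: The surface $Y$.* The moduli spaces of bordered surfaces of finite topological type are separable, and there are countably many of them. So there is a list $Z_1,Z_2,\dots$ in which every such surface is $2$-quasiconformally equivalent to infinitely many entries.

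For each $i,j\geq1$ and $l\ge2$, form a *block* by deleting the disks $|\zeta|<1/l$ from $Z_i^j$. Sew the boundary circles of all the blocks bijectively to those of
$$\mathbb C\setminus\bigcup_{k\ge1}\{|z-3k|<1\}.$$
Let $Y$ be the result. Each block is $\pi_1$-injective in $Y$ and contains a copy of the corresponding $Z_i$.

*Step 4: The embedding.* Given $X$, choose distinct indices $i(n)$ and $2$-quasiconformal maps $\varphi_n:Z_{i(n)}\to X_n$. For $\mu\in M(X)$, define $\Phi(\mu)\in M(Y)$ as follows. On every copy of $Z_{i(n)}$, pull back by $\varphi_n$ the complex structure that $\mu$ defines on $X_n$. Elsewhere, put zero. The chain rule for Beltrami coefficients shows that $\Phi$ is holomorphic.

A trivial self-map of $X$ induces trivial self-maps of all these copies, with uniformly bounded dilatation. Their geodesic homotopies to the identity have tracks of uniformly bounded hyperbolic length. By the Schwarz lemma, the same bound holds in the metric of $Y$.

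Extending by the identity gives a quasiconformal self-map of $Y$ with a lift that moves points a bounded distance. This map is therefore trivial. It follows that
$$d_Y(\Phi\mu,\Phi\nu)\le d_X(\mu,\nu).$$
In particular, $\Phi$ descends to a holomorphic map $\mathcal T(X)\to\mathcal T(Y)$.

For the reverse inequality, fix $n$ and $j$. Let $S$ and $S'$ be the complex structures on $Z_{i(n)}^j$ defined by $\mu$ and $\nu$. Let $\gamma$ be an essential, nonperipheral simple closed curve on this surface. On each of $S$ and $S'$, it is the core of a one-cylinder Jenkins–Strebel differential [St].

Apply Lemma 3.2 to the blocks indexed by $(i(n),j,l)$, as $l\to\infty$. We get
$$d_Y(\Phi\mu,\Phi\nu)\ge\frac12\log\frac{\operatorname{Ext}_{S'}(\gamma)}{\operatorname{Ext}_S(\gamma)}.$$
By Kerckhoff's formula [Ke], the supremum of the right side over $\gamma$ is $d(S,S')$. Taking the supremum over $j$ and $n$, and using (4.4) and (4.3), gives $d_Y(\Phi\mu,\Phi\nu)\ge d_X(\mu,\nu)$. ∎

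## References

[A] S. Antonakoudis, *Teichmüller spaces and bounded symmetric domains do not mix isometrically*, arXiv:1510.07326.

[BS] F. Benirschke and C. Serván, *Isometric embeddings of Teichmüller spaces are covering constructions*, arXiv:2305.04153.

[EG] C. Earle and F. Gardiner, *Geometric isomorphisms between infinite dimensional Teichmüller spaces*, Trans. Amer. Math. Soc. 348 (1996), 1163–1190.

[EKK] C. Earle, I. Kra and S. Krushkal, *Holomorphic motions and Teichmüller spaces*, Trans. Amer. Math. Soc. 343 (1994), 927–948.

[EL] C. Earle and Z. Li, *Isometrically embedded polydisks in infinite dimensional Teichmüller spaces*, J. Geom. Anal. 9 (1999).

[GG] D. Gekhtman and M. Greenfield, *Isometric submersions of Teichmüller spaces are forgetful*, arXiv:1901.02586.

[GL] F. Gardiner and N. Lakic, *Quasiconformal Teichmüller Theory*, Amer. Math. Soc., 2000.

[HS] H. Hakobyan and D. Šarić, *Limits of Teichmüller geodesics in the universal Teichmüller space*, arXiv:1505.06695.

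[Ke] S. Kerckhoff, *The asymptotic geometry of Teichmüller space*, Topology 19 (1980).

[Kr] I. Kra, *The Carathéodory metric on abelian Teichmüller disks*, J. Analyse Math. 40 (1981).

[Kru] S. Krushkal, *On holomorphic contractibility of Teichmüller spaces*, arXiv:2104.00579.

[LM] Y. Lin and V. Markovic, *Carathéodory metrics on Teichmüller spaces*, arXiv:2603.21037.

[M1] V. Markovic, *Biholomorphic maps between Teichmüller spaces*, Duke Math. J. 120 (2003).

[M2] V. Markovic, *Carathéodory's metrics on Teichmüller spaces and L-shaped pillowcases*, Duke Math. J. 167 (2018).

[Mc] C. McMullen, *Amenability, Poincaré series and quasiconformal maps*, Invent. Math. 97 (1989).

[NS] S. Nag and D. Sullivan, *Teichmüller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle*, Osaka J. Math. 32 (1995).

[RS] E. Reich and K. Strebel, *Extremal quasiconformal mappings with given boundary values*, in Contributions to Analysis, Academic Press, 1974.

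[St] K. Strebel, *Quadratic Differentials*, Springer, 1984.

[TT] L. Takhtajan and L.-P. Teo, *Weil–Petersson metric on the universal Teichmüller space*, Mem. Amer. Math. Soc. 183 (2006).
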